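\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\sr}{\hat r}

\begin{document}

\title{A short proof that powers of paths have linear multicolour
size-Ramsey number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sr_s(H)$ be the least number of edges in a graph that contains a
monochromatic copy of $H$ however its edges are coloured with $s$ colours.
Han, Jenssen, Kohayakawa, Mota and Roberts showed that the $k$th power of
the $n$-vertex path satisfies $\sr_s(P_n^k)=O(n)$ for all fixed $k$ and $s$.
We give a short proof of this that assumes only Ramsey's theorem. Two
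applications of the pigeonhole principle reduce the problem to finding an
ordinary path in a dense subgraph of a union of random matchings. The same
proof works for tight paths in hypergraphs.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For graphs $G$ and $H$ and a positive integer $s$, write $G\to(H)_s$ if the
edges of $G$ cannot be coloured with $s$ colours without creating a
monochromatic copy of $H$. By Ramsey's theorem~\cite{Ra} we have
$K_m\to(H)_s$ for some $m$, and the least such $m$ is denoted by $r_s(H)$.
Counting edges in place of vertices leads to the \emph{size-Ramsey number}
\[
  \sr_s(H):=\min\{|E(G)|\colon G\to(H)_s\},
\]
whose study goes back to Erd\H{o}s, Faudree, Rousseau and
Schelp~\cite{EFRS}.

Beck~\cite{Be} proved that $\sr_s(P_n)=O(n)$, where $P_n$ is the path on $n$
vertices. This holds for reasons of density: for every $\varepsilon>0$ there
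is a graph with $O(n)$ edges in which any $\varepsilon$-fraction of the
edges contains $P_n$. Alon and Chung~\cite{AC} constructed such graphs
explicitly.

The \emph{$k$th power} $H^k$ of a graph $H$ is obtained by joining every two
vertices at distance at most $k$ in $H$. Clemens, Jenssen, Kohayakawa,
Morrison, Mota, Reding and Roberts~\cite{CJKMMRR} showed that
$\sr_2(P_n^k)=O(n)$, and Han, Jenssen, Kohayakawa, Mota and
Roberts~\cite{HJKMR} obtained the same conclusion for any number of colours.
The purpose of this note is to give a short proof of their theorem.

\begin{thm}[\cite{HJKMR}]\label{thm:main}
For all positive integers $k$ and $s$ there is a constant $C$ such that, for
every $n\ge1$,
\[
  \sr_s(P_n^k)\le Cn.
\]
\end{thm}

As observed in~\cite{HJKMR}, the inclusion $C_n^k\subseteq P_n^{2k}$ carries
the bound over to powers of cycles.

\begin{cor}[\cite{HJKMR}]
If $k$ and $s$ are fixed, then $\sr_s(C_n^k)=O(n)$.
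\end{cor}

The proof in~\cite{HJKMR} works in a blow-up of a power of a pseudorandom
graph of large girth and removes the colours one at a time. Each step uses a
path partition theorem of Pokrovskiy, the K\H{o}v\'ari--S\'os--Tur\'an
theorem and the local lemma, and must rebuild the pseudorandom structure.
Similar hosts were used for powers of bounded degree trees by Kam\v{c}ev,
Liebenau, Wood and Yepremyan~\cite{KLWY} for two colours, and by Berger et
al.~\cite{BKMMMMP} in general. Letzter, Pokrovskiy and
Yepremyan~\cite{LPY1,LPY2} extended the theorem to hypergraphs, by an
iteration that relies on Ramsey theorems for ordered trees and for powers of
expanders. Hunter and Sudakov~\cite{HS} gave a short proof of an induced
version, which takes the result of~\cite{BKMMMMP} as an input.

The proof below treats all the colours at once and involves no iteration.
We chain together a bounded number of copies of a bipartite graph with
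Beck's density property, and place a clique on each path that runs straight
through the chain. Ramsey's theorem and averaging then single out one link
of the chain, together with a dense set of its edges, such that any path
formed by these edges gives a monochromatic power of a path. The argument
also proves the theorem of~\cite{LPY1,LPY2} on tight paths and their powers
(Remark~\ref{rem:hyper}).

Several of the ideas have earlier sources. Hosts contained in powers of
sparse random graphs come from~\cite{CJKMMRR}, and matchings are used
in~\cite{KLWY} to attach disjoint cliques to the vertices of a tree. The
closest precedent appears to be the theorem of Horn, Milans and
R\"odl~\cite{HMR} that complete blow-ups of bounded degree trees have Ramsey
graphs of bounded degree, a statement that does not bound the number of
vertices. As we recall it, their proof also builds a multipartite host from
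a regular bipartite graph, applies Ramsey's theorem to transversal cliques
and averages. We have not compared the two constructions in detail, and we
claim no novelty for that general scheme. The point of this note is that it
can be carried out on $O(n)$ vertices, so that Theorem~\ref{thm:main}
follows from the density theorem for paths.

Section~\ref{sec:prelim} proves the form of the density theorem that we
need, and Section~\ref{sec:main} deduces Theorem~\ref{thm:main}. We write
$[N]=\{1,\dots,N\}$.

\section{Preliminaries}\label{sec:prelim}

We need Beck's theorem for a union of perfect matchings. The method, which
combines local sparseness with depth-first search, is standard
(see~\cite{BKS,Kr}), and we include the details to keep the note
self-contained. Parallel edges are allowed in this section and are counted
separately.

\begin{prop}\label{prop:dfs}
If a multigraph $F$ on $\ell n$ vertices contains no $P_n$, then there are
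$\ell$ sets, each of at most $2n$ vertices, such that every edge of $F$ lies
inside one of them.
\end{prop}

\begin{proof}
Run depth-first search on $F$. Its stack always forms a path, and a vertex
leaves the stack only when all its neighbours have been discovered. List the
vertices in order of discovery and cut the list into $\ell$ blocks of $n$
vertices. For a block $A$, let $S_A$ be the set of vertices on the stack
just before the first vertex of $A$ is discovered. Then $|A\cup S_A|\le2n$.
Consider an edge $uv$ with $u$ discovered before $v$, and let $A$ be the
block of $v$. Since $u$ stays on the stack until $v$ has been discovered,
either $u\in A$ or $u\in S_A$. So the sets $A\cup S_A$ are as required.
\end{proof}

Given permutations $\pi_1,\dots,\pi_d$ of $[N]$, let
$B=B(\pi_1,\dots,\pi_d)$ be the following bipartite multigraph. Its vertex
classes are a \emph{left} and a \emph{right} copy of $[N]$. Its edges are
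the $dN$ pairs $(x,a)\in[N]\times[d]$, where $(x,a)$ joins the left vertex
$x$ to the right vertex $\pi_a(x)$.

\begin{lem}\label{lem:density}
Let $q$ and $n$ be positive integers, and put $N=50qn$ and $d=200q^2$. There
are permutations $\pi_1,\dots,\pi_d$ of $[N]$ such that every subgraph of
$B(\pi_1,\dots,\pi_d)$ with at least $dN/q$ edges contains $P_n$.
\end{lem}

\begin{proof}
Choose the permutations independently and uniformly at random. Let $X$ be a
set of $2n$ left vertices and $Y$ a set of $2n$ right vertices. A random
permutation maps $h$ given elements of $X$ into $Y$ with probability
$\prod_{i=0}^{h-1}\frac{2n-i}{N-i}\le(2n/N)^h$. Hence any $2N$ given edges
among the $2nd$ edges in $X\times[d]$ all end in $Y$ with probability at
most $(2n/N)^{2N}$. There are at most $4^N$ pairs $(X,Y)$, so the
probability that one of them spans at least $2N$ edges is at most
\[
  4^N\binom{2nd}{2N}\Bigl(\frac{2n}{N}\Bigr)^{2N}
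  \le\Bigl(2\cdot\frac{\mathrm{e}nd}{N}\cdot\frac{2n}{N}\Bigr)^{2N}
  =\Bigl(\frac{8\mathrm{e}}{25}\Bigr)^{2N}<1.
\]
We may therefore fix the permutations so that every set of at most $2n$
vertices of $B$ spans fewer than $2N$ edges. As $B$ has $100qn$ vertices,
Proposition~\ref{prop:dfs} shows that a spanning subgraph of $B$ with no
$P_n$ has fewer than $100q\cdot2N=dN/q$ edges.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Definitions and proof strategy}

We first describe the graph we look for and the graph in which we look for
it.

\begin{defn}[Complete blow-ups]
The graph $H(k)$ consists of pairwise disjoint $k$-vertex cliques $C(v)$,
one for each $v\in V(H)$, with $C(u)$ completely joined to $C(v)$ whenever
$uv\in E(H)$.
\end{defn}

\begin{defn}[Threads and the host graph]\label{def:host}
Let $\pi_1,\dots,\pi_d$ be permutations of $[N]$ and let $m\ge2$. A
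\emph{thread} is a sequence $(x_1,a_1,x_2,\dots,a_{m-1},x_m)$ with
$x_i\in[N]$ and $a_i\in[d]$ such that
\[
  x_{i+1}=\pi_{a_i}(x_i)\qquad\text{for all }i\in[m-1].
\]
Its \emph{labels} are $a_1,\dots,a_{m-1}$ and its \emph{vertices} are
$(1,x_1),\dots,(m,x_m)$. The graph $G_m$ has vertex set $[m]\times[N]$, and
two distinct vertices are adjacent if some thread contains both. We call
$\{i\}\times[N]$ the $i$th \emph{layer} of $G_m$.
\end{defn}

Since the $\pi_a$ are bijections, a thread is specified by choosing its
labels and any one of the $x_i$ freely. In particular there are exactly
$Nd^{m-1}$ threads. (Threads with different labels count as different, even
if they have the same vertices.) Each thread spans a copy of $K_m$, and
\begin{equation}\label{eq:edges}
  |E(G_m)|\le\binom m2Nd^{m-1}.
\end{equation}

The next proposition turns a density property of $B$ into a Ramsey property
of $G_m$.

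\begin{prop}\label{prop:lift}
Let $k$ and $s$ be positive integers, and put $m=r_s(K_{2k})$ and
$q=s\binom m{2k}$. Let $H$ be a graph, and let $\pi_1,\dots,\pi_d$ be
permutations of $[N]$ such that every subgraph of $B=B(\pi_1,\dots,\pi_d)$
with at least $dN/q$ edges contains $H$. Then
\[
  G_m\to\bigl(H(k)\bigr)_s.
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m$ and $q$ be as in Proposition~\ref{prop:lift}, and take $N$, $d$ and
the permutations from Lemma~\ref{lem:density}. Then $G_m\to(P_n(k))_s$. List
the vertices of $P_n(k)$ clique by clique, following the path. Two vertices
at most $k$ places apart lie in the same clique or in consecutive cliques,
so $P_n^k\subseteq P_{kn}^k\subseteq P_n(k)$. By~\eqref{eq:edges},
\[
  \sr_s(P_n^k)\le 50q\binom m2(200q^2)^{m-1}\,n,
\]
where $m$ and $q$ depend only on $k$ and $s$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lift}}

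The idea is as follows. Many threads contain a monochromatic $K_{2k}$ of the
same colour and in the same $2k$ layers. We cut the threads at a point with
$k$ of these layers on each side, and fix every label except the one at the
cut. The half-threads are then pairwise disjoint and play the role of the
vertices of $B$, while the threads play the role of its edges.

\begin{proof}[Proof of Proposition~\ref{prop:lift}]
Fix an $s$-colouring of the edges of $G_m$. By the choice of $m$, for each
thread there are a colour $c$ and a $2k$-element set $I\subseteq[m]$ such
that its vertices $(i,x_i)$ with $i\in I$ form a clique of colour $c$. There
are $q$ possible pairs $(c,I)$, so one pair serves for at least $Nd^{m-1}/q$
threads. Fix this pair and call these threads \emph{good}.

Let $j$ be the $k$th smallest element of $I$, and note that $j<m$. There are
$d^{m-2}$ ways to choose the labels $a_i$ with $i\ne j$, so some choice is
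shared by at least $dN/q$ good threads. Fix such a choice, and let
$\mathcal T$ be the set of all threads that agree with it. The map that
sends a thread to $(x_j,a_j)$ is a bijection from $\mathcal T$ to
$[N]\times[d]=E(B)$. The good threads in $\mathcal T$ therefore correspond
to a subgraph $F$ of $B$ with at least $dN/q$ edges. By assumption, $F$
contains a copy of $H$.

Identify the left class of $B$ with layer $j$ and the right class with layer
$j+1$. For each $i\in[m-1]\setminus\{j\}$, the fixed permutation $\pi_{a_i}$
gives a perfect matching between layers $i$ and $i+1$. These matchings
partition layers $1,\dots,j$ into $N$ paths, each meeting each of these
layers once. In the same way they partition layers $j+1,\dots,m$ into $N$
paths. (A path may be a single vertex.) Each of these $2N$ paths contains
exactly one vertex $v$ of $B$, and we denote it by $Q_v$. Put
\[
  C(v):=V(Q_v)\cap\bigl(I\times[N]\bigr).
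\]
The sets $C(v)$ are pairwise disjoint, and each has exactly $k$ elements by
the choice of $j$.

If an edge of $F$ joins $u$ and $v$, then the corresponding thread in
$\mathcal T$ has vertex set $V(Q_u)\cup V(Q_v)$. This thread is good, so
$C(u)\cup C(v)$ is a clique of colour $c$. Taking $F$ to have no isolated
vertices, as we may, we conclude that the sets $C(v)$, with $v$ ranging over
the copy of $H$ in $F$, span a copy of $H(k)$ in colour $c$.
\end{proof}

\begin{rem}\label{rem:hyper}
The proof never uses that the coloured sets are pairs. Given $r\ge2$ and
$k\ge r-1$, let $m$ be the $s$-colour Ramsey number of the complete
$r$-uniform hypergraph on $2k$ vertices, and define $q$, $N$, $d$ and the
permutations as before. Take as edges all $r$-sets of vertices that lie in a
common thread. There are at most $\binom mrNd^{m-1}=O(n)$ of them. In any
$s$-colouring, the proof above gives disjoint $k$-sets $C_1,\dots,C_n$ such
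that the $r$-subsets of the unions $C_i\cup C_{i+1}$ all have the same
colour. When the vertices are listed set by set, any $k+1$ consecutive
vertices lie in one such union. For $k=r-1$ this gives a monochromatic tight
path on $n$ vertices, and for larger $k$ it gives any fixed power of one.
This recovers the theorem of Letzter, Pokrovskiy and
Yepremyan~\cite{LPY1,LPY2} that these hypergraphs have linear multicolour
size-Ramsey numbers.
\end{rem}

\end{document}
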